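\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\stG}{\mathscr{G}}
\newcommand{\stR}{\mathscr{R}}
\newcommand{\stV}{\mathscr{V}}
\newcommand{\stW}{\mathscr{W}}
\newcommand{\stX}{\mathscr{X}}
\newcommand{\stY}{\mathscr{Y}}
\newcommand{\stZ}{\mathscr{Z}}
\newcommand{\tY}{\widetilde{\stY}}
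\newcommand{\tZ}{\widetilde{\stZ}}
\newcommand{\BBr}{\widetilde{\operatorname{Br}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[The bigger Brauer group and the diagonal]
{The bigger Brauer group and the diagonal of an algebraic stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14A20, 14F22}

\begin{abstract}
We study how far the equality between Taylor's bigger Brauer group and the second cohomology of $\GG_m$ extends. A quasiseparated algebraic stack has quasiaffine diagonal if and only if equality holds for all quasicompact stacks over it with affine relative diagonal. Affine stabilizers do not suffice, even for smooth stacks with separated diagonal. For such stacks, equality does hold if the stabilizers have diagonalizable identity components. The proofs use matrix coefficients of twisted sheaves.
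\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider a scheme $X$. Grothendieck \cite{GB} asked which classes in $H^2(X,\GG_m)$ come from Azumaya algebras, and one knows that not all torsion classes do \cite{EHKV}. Taylor \cite{Taylor} enlarged the supply of algebras by giving up the unit. His \emph{central separable algebras} define the \emph{bigger Brauer group} $\BBr(X)$. Raeburn and Taylor \cite{RT} embedded it into $H^2(X,\GG_m)$ and obtained equality for affine schemes, among others. Further cases are due to Schr\"oer \cite{Schroeer}.

The strongest result so far is that of Heinloth and Schr\"oer (\cite{HS}, Theorem 3.1). Using twisted sheaves, after de Jong \cite{deJong} and Lieblich \cite{Lieblich}, they proved $\BBr(\stX)=H^2(\stX,\GG_m)$ for noetherian algebraic stacks with quasiaffine diagonal. A version for nonnoetherian schemes appears in the work of Benoist and Hotchkiss \cite{BH}. For quasicompact stacks, the noetherian hypothesis can now be removed with Rydh's approximation theorem \cite{RydhAbs}. The essential hypothesis is thus the one on the diagonal. The counterexample in \cite{HS} is the classifying stack of an elliptic curve, so one might hope that affine stabilizers are enough, as they are for coherent Tannaka duality \cite{HR}.

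The main result of this paper is that the condition on the diagonal is optimal in the following sense: a quasiseparated stack $\stX$ has quasiaffine diagonal \emph{if and only if} $\BBr(\stY)=H^2(\stY,\GG_m)$ for all quasicompact $\stY$ of finite presentation over $\stX$ with affine relative diagonal (Theorem \ref{main}). Affine stabilizers are insufficient even for smooth stacks of finite type with separated diagonal. We construct one counterexample whose closed points have reductive stabilizers, and another whose stabilizers are connected and commutative (Theorems \ref{quiver} and \ref{commutative}).

We also prove equality in new cases. Theorem \ref{criterion} describes $\BBr(\stX)$, for all quasiseparated stacks that are locally noetherian or countable unions of quasicompact open substacks, through the global generation of one invertible sheaf. It gives equality for those with quasiaffine diagonal. For smooth stacks with separated diagonal, affine stabilizers, and linearly reductive stabilizers at closed points, we turn this into a condition on central extensions (Theorem \ref{smooth}). It yields equality for stacks whose diagonal need not be quasiaffine, and applies for example to the stack of semistable curves.

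The main tool is a normal subgroup of each stabilizer, formed by the automorphisms that no matrix coefficient distinguishes from the identity. The use of matrix coefficients is borrowed from Tannakian theory, and the idea of pushing sheaves forward from an atlas is taken from \cite{HS}. The Appendix shows that some finiteness assumption is unavoidable: equality fails for a quasicompact scheme, and also for a separated one.

\section{Pairings on algebraic stacks}

This section introduces matrix coefficients and relates them to the diagonal. Algebraic stacks are understood as in \cite{Stacks}, so the diagonal need not be separated. Outside the Appendix, \emph{all stacks are quasiseparated}, which means that the diagonal is quasicompact and quasiseparated.

We shall often use that on a quasicompact stack, each quasicoherent sheaf is a filtered direct limit of sheaves of finite presentation (\cite{RydhAbs}, Corollary B; the noetherian case is \cite{LMB}, Proposition 15.4). Call a stack \emph{admissible} if it is locally noetherian, or a union of countably many quasicompact open substacks. The following standard extension argument is the reason for this notion.

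\begin{lemma}\label{extension}
Let $\stX$ be admissible and $j:\stV\ra\stX$ a quasicompact open substack. Each sheaf $\shF$ of finite presentation on $\stV$ extends to a sheaf of finite presentation on $\stX$.
\end{lemma}

\proof
Suppose first that $\stX$ is quasicompact. Choose a map $\shF'\ra j_*\shF$ that is surjective over $\stV$, with $\shF'$ of finite presentation. Its kernel is of finite type over $\stV$, so it contains a subsheaf $\shN$ of finite type with the same restriction to $\stV$. Then $\shF'/\shN$ extends $\shF$.

In general, choose a well-ordered covering by quasicompact open substacks $\stX_\gamma$ with $\stX_0=\stV$, indexed by $\NN$ in the countable case. Each $\stX_\gamma\cap\bigcup_{\beta<\gamma}\stX_\beta$ is quasicompact, and we extend by transfinite induction.
\qed

\medskip
A \emph{pairing} on $\stX$ is a linear map $\Phi:\shM\otimes\shN\ra\O_\stX$ with $\shM,\shN$ quasicoherent. If $\shF$ is of finite presentation, then $\shF^\vee$ is quasicoherent and commutes with flat pullback, and we have the \emph{evaluation pairing} $\shF\otimes\shF^\vee\ra\O_\stX$.

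Let $u:U\ra\stX$ be a morphism from a scheme. The points of $R=U\times_\stX U$ are triples $(a,b,g)$ with $g:u(a)\ra u(b)$. Write $e:U\ra R$ for the identity section. Sections $v\in\Gamma(U,u^*\shM)$ and $w\in\Gamma(U,u^*\shN)$ define a \emph{matrix coefficient}
$$
c_{v,w}\in\Gamma(R,\O_R),\qquad c_{v,w}(a,b,g)=\Phi(g\,v(a),w(b)).
$$
For a geometric point $x:\Spec(k)\ra\stX$, the stabilizer $G_x$ is a group scheme of finite type over $k$. It acts on
$$
V_x(\Phi)=x^*\shM/\{v\mid \Phi(v,x^*\shN)=0\}.
$$
This representation is nonzero if $\Phi$ is surjective.

\begin{definition}
The \emph{invisible subgroup} $K_x\subset G_x$ is the schematic intersection of the kernels of the representations $V_x(\Phi)$, for all pairings $\Phi$ on $\stX$.
\end{definition}

This is a closed normal subgroup scheme. Since pairings pull back, any morphism $\sigma:\stX\ra\stY$ maps $K_x$ into $K_{\sigma(x)}$.

\begin{lemma}\label{coefficients}
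Let $\stX$ be quasicompact, and $u:U\ra\stX$ smooth with $U$ affine.
\begin{enumerate}
\item Each $f\in\Gamma(R,\O_R)$ is a matrix coefficient for the evaluation pairing of a sheaf of finite presentation.
\item If $x=u(a)$, then $K_x\subset G_x$ is defined by the equations $f(a,a,g)=f(e(a))$, where $f\in\Gamma(R,\O_R)$.
\end{enumerate}
In particular, $K_x$ does not change if $\stX$ is replaced by a quasicompact open neighborhood of $x$.
\end{lemma}

\proof
The morphism $u$ is quasicompact and quasiseparated. Hence $\shB=u_*\O_U$ is quasicoherent, and $\Gamma(U,u^*\shB)=\Gamma(R,\O_R)$ by flat base change. Here arrows act by $(gf)(g')=f(g'g)$, and the counit $\epsilon:u^*\shB\ra\O_U$ is restriction along $e$. Thus $\epsilon(gf)=f(g)$. Choose $\shF\ra\shB$, with $\shF$ of finite presentation, such that $f$ lifts to a section $v$ of $u^*\shF$. The composite $u^*\shF\ra u^*\shB\ra\O_U$ is a section $w$ of $u^*(\shF^\vee)$, and $f=c_{v,w}$. This proves (i).

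For any pairing, $x^*\shM$ and $x^*\shN$ are spanned by values of sections over $U$. So a point $g$ of $G_x$, with values in a $k$-algebra, acts trivially on $V_x(\Phi)$ if and only if $c_{v,w}(a,a,g)=c_{v,w}(e(a))$ for all $v,w$. Now (ii) follows from (i). For the last assertion, choose $u$ with image in the given neighborhood.
\qed

\begin{proposition}\label{diagonal}
A quasicompact stack $\stX$ has quasiaffine diagonal if and only if $K_x$ is trivial for all geometric points $x$.
\end{proposition}

\proof
Choose a smooth surjection $u:U\ra\stX$ with $U$ affine. The diagonal is quasiaffine if and only if $R$ is a quasiaffine scheme. In that case $q:R\ra\Spec\Gamma(R,\O_R)$ is a monomorphism, and all $K_x$ are trivial by Lemma \ref{coefficients}.

Suppose conversely that all $K_x$ are trivial. Both projections $R\ra U$ factor over $q$, so $q$ is of finite type. Let $(a,b,g)$ be a geometric point of $R$ and $x=u(a)$. Any point of the fiber of $q$ through it, with values in a $k$-algebra, has the form $(a,b,gh)$ with $h$ in $G_x$. Matrix coefficients are constant on this fiber, so $\Phi(hv-v,g^{-1}w)=0$ for all pairings and all $v\in x^*\shM$, $w\in u(b)^*\shN$. Hence $h$ lies in $K_x$, and $h=1$.

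Thus each nonempty geometric fiber of $q$ is a single reduced point. The diagonal of $q$ is then a surjective open immersion, so $q$ is a monomorphism. Being separated and quasifinite, it is quasiaffine (\cite{LMB}, Theorem A.2).
\qed

\section{A description of the bigger Brauer group}

In this section we express membership in the bigger Brauer group in terms of functions on a groupoid. Let $\stG\ra\stX$ be a $\GG_m$-gerbe with class $\alpha\in H^2(\stX,\GG_m)$. We first recall some facts from \cite{HS}, Sections 1 and 2. They are local on $\stX$, and need no finiteness or separation hypothesis.

The stack $\stG$ is algebraic and smooth over $\stX$. Its quasicoherent sheaves decompose by \emph{weight}, where weight $d$ means that $s\in\GG_m$ acts as $s^d$. Sheaves of weight zero are the same as sheaves on $\stX$. We have $d\alpha=0$ if and only if $\stG$ carries an invertible sheaf of weight $d$. Let us say that a pairing on $\stG$ has \emph{weight $d$} if $\shM$ has weight $d$ and $\shN$ has weight $-d$.

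A pairing makes $\shM\otimes\shN$ into an associative algebra, with
$$
(v\otimes w)(v'\otimes w')=\Phi(v',w)\,v\otimes w'.
$$
A quasicoherent algebra $\shA$ on $\stX$ is \emph{central separable} if, on a smooth covering, it arises in this way from a surjective pairing. Such local splittings form a $\GG_m$-gerbe, where $s$ acts on $(\shM,\shN)$ by $(s,s^{-1})$; see also \cite{RT}, Lemmas 2.3 and 2.4. The classes of these gerbes generate the subgroup $\BBr(\stX)\subset H^2(\stX,\GG_m)$, which is compatible with pullback. The next statement is implicit in the proof of \cite{HS}, Theorem 2.5. It holds for arbitrary algebraic stacks.

\begin{proposition}\label{pairing}
The following are equivalent:
\begin{enumerate}
\item The class $\alpha$ lies in $\BBr(\stX)$.
\item It is the class of a central separable algebra.
\item There is a surjective pairing of weight one on $\stG$.
\end{enumerate}
Moreover, if $d\alpha\in\BBr(\stX)$, then $\stG$ carries a surjective pairing of weight $d$.
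\end{proposition}

\proof
A gerbe of splittings carries a tautological surjective pairing of weight one, so (ii) implies (iii). Given (iii), the algebra $\shM\otimes\shN$ has weight zero and descends to an algebra $\shA$ on $\stX$. Each object of $\stG$ yields a splitting of $\shA$. So $\shA$ is central separable, and we get a morphism of $\GG_m$-gerbes from $\stG$ to its gerbe of splittings, which must be an equivalence. This gives (ii).

Pairings can be tensored, and their two sheaves can be interchanged. Hence the classes satisfying (iii) form a subgroup, and (i) is equivalent to (ii). For the last assertion, pull back along the canonical map from $\stG$ to the gerbe of $d\alpha$.
\qed

\medskip
Choose a disjoint union $U=\coprod U_i$ of affine schemes and a smooth surjection $U\ra\stX$ that lifts to $u:U\ra\stG$. Then $u$ is a smooth surjection too, and
$$
P=U\times_\stG U\lra R=U\times_\stX U
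$$
is a $\GG_m$-torsor. The functions of weight one on $P$, that is, those with $f(sg)=sf(g)$, form an invertible sheaf $\shL_\alpha$ on $R$.

\begin{theorem}\label{criterion}
For an admissible stack $\stX$, the following are equivalent:
\begin{enumerate}
\item The class $\alpha$ lies in $\BBr(\stX)$.
\item The invertible sheaf $\shL_\alpha$ is globally generated.
\item There is a function $f$ of weight one on $P$ with $e^*f=1$.
\end{enumerate}
If these hold and $\stX$ is quasicompact, then $\alpha$ comes from a central separable algebra that is of finite presentation as a module.
\end{theorem}

\proof
Assume (i), and choose a surjective pairing of weight one. Its matrix coefficients are sections of $\shL_\alpha$. At a geometric point $(a,b,g)$ of $P$, the form $\Phi(g\,\cdot\,,\cdot)$ is nonzero. The fibers of $u^*\shM$ and $u^*\shN$ are spanned by global sections, so some matrix coefficient is nonzero there. This proves (ii).

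Assume (ii). The functions $e^*f|U_i$ with $f\in\Gamma(R,\shL_\alpha)$ form an ideal without zeros, so $e^*f_i|U_i=1$ for some $f_i$. The function that equals $f_i$ on $U_i\times_\stG U$ satisfies (iii). So far we have not used admissibility.

Assume (iii), and let $\stG_i\subset\stG$ be the open image of $U_i$. By Lemma \ref{coefficients}, the restriction of $f$ to $U_i\times_\stG U_i$ is a matrix coefficient $c_{v,w}$ for a sheaf $\shF_i$ of finite presentation on $\stG_i$. The summand of weight $d$ contributes a function of weight $d$, so we may assume that $\shF_i$ has weight one. Its evaluation pairing is surjective, because $w(v)=e^*f=1$. Extend $\shF_i$ to $\stG$ by Lemma \ref{extension}, and again keep only the summand of weight one. The sum of the evaluation pairings
$$
\Bigl(\bigoplus\shF_i\Bigr)\otimes\Bigl(\bigoplus\shF_i^\vee\Bigr)\lra\O_\stG
$$
is surjective, whence (i).

If $\stX$ is quasicompact, write the two sheaves as direct limits of sheaves of finite presentation of weights $1$ and $-1$. The pairing is already surjective at some stage, which gives the last assertion.
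\qed

\begin{corollary}\label{local}
Let $\stX$ be admissible, and $\stX'\ra\stX$ representable, separated, \'etale and surjective. If $\alpha|\stX'$ lies in $\BBr(\stX')$, then $\alpha$ lies in $\BBr(\stX)$.
\end{corollary}

\proof
Choose $U$ as above for $\stX'$. Then $U\times_{\stX'}U$ is open and closed in $U\times_\stX U$, so the function in (iii) can be extended by zero.
\qed

\section{Characterization of quasiaffine diagonals}

Here is the main theorem.

\begin{theorem}\label{main}
For a quasiseparated algebraic stack $\stX$, the following are equivalent:
\begin{enumerate}
\item The diagonal of $\stX$ is quasiaffine.
\item We have $\BBr(\stY)=H^2(\stY,\GG_m)$ for each admissible $\stY$ with a morphism $\stY\ra\stX$ whose relative diagonal is quasiaffine.
\item The group $\BBr(\stY)$ contains the torsion of $H^2(\stY,\GG_m)$ for each quasicompact $\stY$ with a morphism $\stY\ra\stX$ of finite presentation whose relative diagonal is affine.
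\end{enumerate}
\end{theorem}

So the stacks with quasiaffine diagonal form the largest class of quasicompact stacks that satisfies $\BBr=H^2$ and is stable under passing to such $\stY$. We do not know whether representable morphisms would suffice in (iii). The case $\stY=\stX$ of (ii) contains \cite{HS}, Theorem 3.1:

\begin{corollary}\label{existence}
Let $\stX$ be an algebraic stack with quasiaffine diagonal that is locally noetherian, or a countable union of quasicompact open substacks. Then $\BBr(\stX)=H^2(\stX,\GG_m)$.
\end{corollary}

The proof of the theorem needs one fact about representations.

\begin{lemma}\label{faithful}
Let $k$ be algebraically closed of characteristic $p\geq0$, and $n\geq2$. If $p>0$, assume $p\mid n$. Then each nonzero representation of $\GL_n$ on which the center acts with weight one is faithful.
\end{lemma}

\proof
The kernel $N$ meets the center trivially, as a group scheme. Suppose its Lie algebra is nonzero. It then contains an eigenvector for conjugation by upper triangular matrices. This vector is not scalar, so it is a multiple of the elementary matrix $E_{1n}$, whose conjugates span $\mathfrak{sl}_n$. For $p>0$ this is impossible, since $1\in\mathfrak{sl}_n$. For $p=0$ it gives $\mu_n\subset\SL_n\subset N$, which is also impossible. So $N$ is \'etale and normal, hence central, hence trivial.
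\qed

\medskip
We also use Ferrand pushouts (\cite{AHHLR}, Theorem 1.8 and Section 4). Given a closed immersion $\stX_0\ra\stX_1$ and an affine morphism $\stX_0\ra\stX_2$, the pushout $\stX_3$ exists among quasiseparated stacks. The map $\stX_2\ra\stX_3$ is a closed immersion, $\stX_1\ra\stX_3$ is affine, and $\O_{\stX_3}=\O_{\stX_1}\times_{\O_{\stX_0}}\O_{\stX_2}$. These properties persist under flat base change on $\stX_3$. They also characterize the pushout, by descent from the affine case.

\medskip
\emph{Proof of Theorem \ref{main}:}
Assume (i). Then any $\stY$ as in (ii) has quasiaffine diagonal, so the $U_i\times_\stY U_j$ are quasiaffine schemes. All invertible sheaves on them are globally generated, and Theorem \ref{criterion} gives (ii). Clearly (ii) implies (iii).

Now suppose that (i) fails. Passing to an open substack, we may assume that $\stX$ is quasicompact. We shall contradict (iii).

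\emph{Step 1: Finite presentation can be ignored.}
Suppose $\stY$ is quasicompact, $\stY\ra\stX$ has affine diagonal, and $\alpha\in H^2(\stY,\GG_m)$ is a torsion class outside $\BBr(\stY)$. By \cite{RydhAbs}, Corollary C, we have $\stY=\varprojlim\stY_\lambda$, with affine transition maps and $\stY_\lambda\ra\stX$ of finite presentation. For large $\lambda$ these morphisms have affine diagonal (\cite{RydhApprox}, Theorem C). Cohomology of $\GG_m$ commutes with such limits, as one sees from the case of algebraic spaces and the descent spectral sequence for an atlas. So $\alpha$ comes from a torsion class on some $\stY_\lambda$, and that class cannot lie in $\BBr(\stY_\lambda)$. It thus suffices to find such a pair $(\stY,\alpha)$.

\emph{Step 2: Nonaffine stabilizers.}
Here we adapt the example in \cite{HS}, Section 3, which goes back to Totaro \cite{Totaro}. Suppose some $G_x$ is not affine. Its smallest normal subgroup $G$ with affine quotient is nontrivial, smooth, connected and commutative, with $\Gamma(G,\O_G)=k$ (\cite{DG}, Chapter III, \S3.8). Let $\ell$ be a prime invertible in $k$. By Chevalley's theorem, $G$ is an extension of a nonzero abelian variety by a smooth connected affine group. So multiplication by $\ell$ is an \'etale isogeny with nontrivial kernel. Dividing $G$ by a subgroup of index $\ell$ in this kernel, we get an isogeny $G'\ra G$ with kernel $\mu_\ell$ and $\Gamma(G',\O_{G'})=k$.

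Put $\widetilde G=(G'\times\GG_m)/\mu_\ell$. The gerbe $B\widetilde G\ra BG$ has $\ell$-torsion class. It has no nonzero sheaf of weight one, because $G'$, and hence $\mu_\ell$, acts trivially on all representations. The morphism
$$
BG\lra BG_x\lra\stX\times\Spec(k)\lra\stX
$$
is composed of two affine morphisms and a monomorphism, so it has affine diagonal. Hence $\stY=BG$ works. From now on all stabilizers are affine.

\emph{Step 3: A vector bundle on a closed substack.}
By Proposition \ref{diagonal}, there is a geometric point $x$ with $K_x\neq1$. It factors over the residual gerbe $\iota:\stR\ra\stX$, which is a gerbe over a field, and $\iota$ is quasiaffine (\cite{RydhEt}, Theorem B.2). Choose a point $\Spec(k')\ra\stR$ over a finite extension of that field. This is an affine morphism. Let $\shB$ be the direct image of the structure sheaf. Then $x^*\shB$ is the coordinate ring of a nonempty affine scheme with free $G_x$-action, hence a faithful representation. The map $\iota^*\iota_*\shB\ra\shB$ is surjective, since $\iota$ is quasiaffine. Write $\iota_*\shB$ as a direct limit of sheaves of finite presentation. As $G_x$ is noetherian, it acts faithfully on $x^*\shF$ for one such sheaf $\shF$.

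Let $r=\dim x^*\shF$. By Lemma \ref{coefficients}, we may shrink $\stX$ around $x$ so that the $r$-th Fitting ideal of $\shF$ is the unit ideal. The $(r-1)$-st then defines a closed substack $\stZ$ through $x$ on which $\shF$ is locally free. Set
$$
\shE=\shF|_\stZ\oplus\det(\shF|_\stZ)^{-1}\oplus\O_\stZ^{\oplus m},
$$
with $m\geq1$ chosen so that the rank $n$ satisfies the hypothesis of Lemma \ref{faithful}. Then $\det\shE$ is trivial. The representation $\rho:G_x\ra\GL_n$ on $x^*\shE$ is faithful and has a trivial summand.

\emph{Step 4: The gerbe.}
Put $H=\PGL_n$. Let $\stG$ and $\stY$ be the Ferrand pushouts of the upper and lower row in
$$
\begin{array}{ccccc}
\stX\times B\GG_m&\longleftarrow&\stZ\times B\GG_m&\lra&\stZ\times B\GL_n\\
\downarrow&&\downarrow&&\downarrow\\
\stX&\longleftarrow&\stZ&\lra&\stZ\times BH.
\end{array}
$$
The upper right arrow is $(z,\shL)\mapsto(z,\shL\otimes z^*\shE)$, and the lower one is given by the $H$-torsor attached to $\shE$. Both are affine and surjective. So $\stX\ra\stY$ is surjective, and $\stY$ is quasicompact. The universal property gives morphisms $\stG\ra\stY\ra\stX$.

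Let $\Spec(A)\ra\stX$ be a smooth surjection such that $\shE$ is trivial on the preimage $\Spec(\bar A)$ of $\stZ$. Write $A[H]$ for the coordinate ring of $H$ over $A$. The group $H$ acts by translation on
$$
Q=\Spec\bigl(A[H]\times_{\bar A[H]}\bar A\bigr).
$$
By the characterization of pushouts recalled above, base change to $\Spec(A)$ turns $\stG\ra\stY$ into $[Q/\GL_n]\ra[Q/H]$. Hence $\stY\ra\stX$ has affine diagonal, and $\stG\ra\stY$ is locally a $\GG_m$-gerbe. The local identifications of its band with $\GG_m$ agree, because they do so after pullback along the surjection $\stX\ra\stY$. Let $\alpha\in H^2(\stY,\GG_m)$ be the resulting class.

Since $\det\shE$ is trivial, the sheaf $\shL^{\otimes n}$ on $\stX\times B\GG_m$ and the determinant on $\stZ\times B\GL_n$ glue to an invertible sheaf of weight $n$. Thus $n\alpha=0$.

\emph{Step 5: The class $\alpha$ is not in $\BBr(\stY)$.}
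Let $y$ be the image of $x$ under $\stX\ra\stX\times B\GG_m\ra\stG$. It lies in the closed substack $\stZ\times B\GL_n$. So $G_y=G_x\times\GL_n$, and the map $G_x\ra G_y$ is $g\mapsto(g,\rho(g))$.

Suppose $\Phi$ is a surjective pairing of weight one on $\stG$. By Lemma \ref{faithful}, the factor $\GL_n$ acts faithfully on $V_y(\Phi)$. Let $g$ be a point of $K_x$ with values in a $k$-algebra. Then $(g,\rho(g))$ lies in $K_y$, so $(1,\rho(g))$ acts in the same way as $(g^{-1},1)$. The latter commutes with $\GL_n$, and therefore $\rho(g)$ is central. Since $\rho$ has a trivial summand, $\rho(g)=1$. Thus $g=1$, contradicting $K_x\neq1$.
\qed

\section{Smooth stacks with reductive stabilizers}

An individual stack may satisfy $\BBr=H^2$ although its diagonal is not quasiaffine. In this section we compute the bigger Brauer group for a large class of smooth stacks. Here and in the next section we work over an algebraically closed field $k$. A gerbe $\stG\ra\stX$ with class $\alpha$ gives, at each $k$-point $x$, a central extension of stabilizers
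\begin{equation}\label{central}
1\lra\GG_m\lra\widetilde G_x\lra G_x\lra1.
\end{equation}

\begin{theorem}\label{smooth}
Let $\stX$ be smooth and of finite type over $k$, with separated diagonal and affine stabilizers. Suppose the identity component $G_x^0$ is linearly reductive for all closed points $x$. Then $\alpha$ lies in $\BBr(\stX)$ if and only if \eqref{central} splits over $K_x\cap G_x^0$ for all closed points $x$.
\end{theorem}

Often there is no need to know $K_x$:

\begin{corollary}\label{toric}
In the situation of the theorem, suppose that at each closed point $G_x^0$ is diagonalizable, or reductive with simply connected derived group. Then $\BBr(\stX)=H^2(\stX,\GG_m)$. This additional assumption is automatic in positive characteristic.
\end{corollary}

\proof
In positive characteristic, connected linearly reductive group schemes are diagonalizable, by Nagata's theorem (\cite{DG}, Chapter IV, \S3.3). This applies to $G_x^0$ and $\widetilde G_x^0$. In characteristic zero, the derived group of $\widetilde G_x^0$ is a finite covering of that of $G_x^0$. It is therefore isomorphic to it, and $\GG_m$ embeds into the largest torus quotient of $\widetilde G_x^0$. In both cases the identity character of $\GG_m$ extends to $\widetilde G_x^0$.
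\qed

\medskip
By Corollary \ref{local}, equality also holds for stacks with an open covering by such $\stX$. This includes the stack of semistable curves of genus $g\geq2$, whose stabilizers have tori as identity components. In Section \ref{counterexamples} we shall meet a stack covered by Corollary \ref{toric} whose diagonal is not quasiaffine. We need the following well-known fact.

\begin{lemma}\label{injective}
If $\stX$ is smooth and of finite type, and $\stV\subset\stX$ is dense and open, then $H^2(\stX,\GG_m)\ra H^2(\stV,\GG_m)$ is injective.
\end{lemma}

\proof
An invertible sheaf of weight one over $\stV$ extends to a coherent sheaf of weight one on the whole gerbe. The gerbe is regular, so the bidual is invertible.
\qed

\medskip
\emph{Proof of Theorem \ref{smooth}:}
Suppose $\alpha\in\BBr(\stX)$, and choose a surjective pairing $\Phi$ of weight one between coherent sheaves $\shM,\shN$. It gives a representation $V\neq0$ of $\widetilde G_x$ of weight one. The induced pairing between $\shM\otimes\shN$ and $\shN\otimes\shM$ descends to $\stX$, and its representation at $x$ is $\End(V)$. So the preimage of $K_x$ acts on $V$ through a character, which splits \eqref{central} over $K_x$.

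For the converse, fix a closed point $x$. By Corollary \ref{local}, it suffices to represent $\alpha$ by an Azumaya algebra on a representable, \emph{separated}, \'etale neighborhood of $x$.

\emph{Step 1: An Azumaya algebra on a slice.}
Put $H=\widetilde G_x^0$, which is linearly reductive, and let $\widetilde K\subset H$ be the preimage of $K=K_x\cap G_x^0$. Choose a retraction $\chi:\widetilde K\ra\GG_m$. The group $H$ fixes $\chi$, because it is connected, and even commutative in positive characteristic. So $H/\ker(\chi)$ is an affine group containing $\GG_m$ centrally. Its coordinate ring surjects onto that of $\GG_m$, so it has a finite-dimensional representation $V\neq0$ of weight one. Then $\End(V)$ is a representation of $G_x^0/K$.

By the slice theorem of Alper, Hall and Rydh (\cite{AHR}, Theorem 1.1), there is an \'etale morphism $[\Spec(A)/H]\ra\stG$ of finite type, with an $H$-fixed point $y$ over $x$ at which it induces the inclusion $H\subset\widetilde G_x$. Since the diagonal is separated, it can be chosen representable. Indeed, \cite{AHHLR}, Theorem 1.5 gives a representable refinement with affine diagonal, over which the slice theorem gives an affine slice. We take $\Spec(A)$ connected.

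The connected group $\GG_m$ acts trivially on \'etale sheaves, so $[\Spec(A)/H]=\stG\times_\stX\stW$ for some representable \'etale $\stW\ra\stX$. The vector bundle on $[\Spec(A)/H]$ defined by $V$ has weight one at $y$, hence everywhere. Its endomorphisms form an Azumaya algebra $\shA$ on $\stW$ with class $\alpha|\stW$.

\emph{Step 2: The module $\shA$ is a summand of a sheaf coming from $\stX$.}
Consider the representations $V_x(\Phi)$ for pairings of coherent sheaves on $\stX$. They are closed under sums, tensor products and duals. By Lemma \ref{coefficients} their kernels intersect in $K_x$, so one of them is a faithful representation of $G_x/K_x$. Every finite-dimensional representation of $G_x^0/K$ is thus a subquotient of one of them, and by linear reductivity a direct summand.

Apply this to $\End(V)$, and use linear reductivity again. We get a pairing $\Phi:\shM\otimes\shN\ra\O_\stX$ and $H$-equivariant maps
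$$
\End(V)\lra x^*\shM,\qquad \End(V)^\vee\lra x^*\shN
$$
under which $\Phi$ becomes the evaluation. Taking $H$-invariants is exact, so they lift to $\shA\ra\shM|\stW$ and $\shA^\vee\ra\shN|\stW$. Via $\Phi$, the second map gives $\shM|\stW\ra\shA$. The composite $\shA\ra\shM|\stW\ra\shA$ is the identity at $y$. After shrinking $\stW$ and correcting by an automorphism of the module $\shA$, it is the identity everywhere.

\emph{Step 3: Descent to a separated neighborhood.}
The diagonal is open in $\stW\times_\stX\stW$. This stack is smooth, so the closure $D$ of the diagonal is a union of connected components. After base change to a smooth atlas of $\stX$, two \'etale-local sections of $\stW$ define a section of $D$ exactly when they agree on a dense open set. Hence $D$ is an equivalence relation. The quotient $\stX'$ is representable, \'etale and separated over $\stX$, with $\stW\times_{\stX'}\stW=D$. The complement of the diagonal in $D$ has nowhere dense image in $\stX'$, so $\stW\ra\stX'$ is an isomorphism over a dense open substack $\stV$.

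On $D$, consider the composite
$$
\pr_1^*\shA\lra\pr_1^*(\shM|\stW)=\pr_2^*(\shM|\stW)\lra\pr_2^*\shA.
$$
It is the identity on the diagonal. Over $\stV$ it is therefore multiplicative and satisfies the cocycle condition. These are identities between maps of vector bundles on reduced stacks in which the preimage of $\stV$ is dense, so they hold everywhere. Thus $\shA$ descends to an Azumaya algebra on $\stX'$. Its class agrees with $\alpha$ over $\stV$, hence over $\stX'$ by Lemma \ref{injective}.
\qed

\section{Nonexistence of central separable algebras}\label{counterexamples}

We now show that affine stabilizers do not guarantee equality for smooth stacks. In characteristic zero, the first result shows that Corollary \ref{toric} needs its assumption on the derived group. The second shows that Theorem \ref{smooth} needs linear reductivity.

\begin{theorem}\label{quiver}
For each $n\geq2$ there is a smooth stack $\stX$ of finite type over $k$, with separated diagonal, affine stabilizers, and reductive stabilizers at closed points, and a class $\alpha\in H^2(\stX,\GG_m)$ of order $n$ with $\ZZ\alpha\cap\BBr(\stX)=0$.
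\end{theorem}

\begin{theorem}\label{commutative}
Suppose $\operatorname{char}(k)\neq2$. There is a smooth stack $\stX$ of finite type over $k$, with separated diagonal and stabilizers among $\GG_m$, $\GG_a$, $\GG_m^2$, $\GG_m\times\GG_a$, and a class $\alpha\notin\BBr(\stX)$ of order two for which all extensions \eqref{central} split.
\end{theorem}

Both come from the same gluing. Let $\tY\ra\stY$ and $\tZ\ra\stZ$ be $\GG_m$-gerbes over smooth stacks of finite type with affine diagonal. Let $\stY^\circ\subset\stY$ be dense and open, and $h:\stY^\circ\ra\stZ$ a morphism covered by a morphism of $\GG_m$-gerbes $\tilde h:\tY^\circ\ra\tZ$. Assume that $\stY^\circ$ is a union of two open substacks, each mapping isomorphically to $\stZ$.

By \cite{RydhEt}, Theorem C, the pushout $\stX$ of $\stY\leftarrow\stY^\circ\ra\stZ$ exists, and is quasiseparated with separated diagonal. It contains $\stZ$ as an open substack with preimage $\stY^\circ$. The map $\stY\ra\stX$ is representable, \'etale, and an isomorphism over the reduced complement of $\stZ$. In our situation it is surjective and preserves stabilizers. So $\stX$ is smooth and of finite type, and $\stZ$ is dense in it.

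Let $\stG$ be the pushout of $\tY\leftarrow\tY^\circ\ra\tZ$. The \'etale map $\tY\ra\stG\times_\stX\stY$ is an isomorphism over $\stY^\circ$ and over its complement, hence an isomorphism. So $\stG\ra\stX$ is a gerbe. The identifications of its band with $\GG_m$ over $\stY$ and $\stZ$ agree on $\stY^\circ$, and they glue by loc.\ cit., Theorem A. We let $\alpha$ be its class.

\medskip
\emph{Proof of Theorem \ref{quiver}:}
Let $\tY$ classify two vector bundles $V_1,V_2$ of rank $n$ with maps $A:V_1\ra V_2$ and $B:V_2\ra V_1$. Thus $\tY=[U/(\GL_n\times\GL_n)]$, where $U$ is the space of pairs of matrices. Let $\tZ=[\mathfrak{gl}_n/\GL_n]$ classify a bundle with an endomorphism. Dividing both groups by the scalars $\GG_m$, embedded diagonally in the first case, we get $\stY$ and $\stZ$.

Let $\tY_A,\tY_B$ be the open substacks where $A$, respectively $B$, is invertible. The rule $(V_1,V_2,A,B)\mapsto(V_1,BA)$ gives isomorphisms $\pi_A:\tY_A\ra\tZ$ and $\pi_B:\tY_B\ra\tZ$. Define $\tilde h$ on $\tY^\circ=\tY_A\cup\tY_B$ by gluing them on the overlap along the natural isomorphism
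$$
(BA)^{-1}:\pi_A\lra\pi_B.
$$
This respects the scalars, so we obtain $\stX$ and $\alpha$. Each closed point of $\stX$ lifts to a closed orbit in $U$, and therefore has reductive stabilizer. The determinant is an invertible sheaf of weight $n$ on $\tZ$, so $n\alpha=0$ by Lemma \ref{injective}.

Let $y\in\stG$ be the image of $0\in U$; its stabilizer is $\GL_n\times\GL_n$. Put
$$
\tau=\diag(t,1,\ldots,1),\qquad\lambda(t)=(\tau,\tau^2).
$$
We claim that $\lambda$ factors over $K_y$. Over the plane $\Spec k[a,t]$, consider the two points $\xi=(a\cdot1,a\tau)$ and $\xi'=(a\tau,a\cdot1)$ of $U$. Where $t\neq0$, the element $\lambda(t)$ is an isomorphism $\xi\ra\xi'$ in $\tY$. Where $a\neq0$, we have $\xi\in\tY_A$ and $\xi'\in\tY_B$, with
$$
\pi_A(\xi)=(\O^n,a^2\tau)=\pi_B(\xi'),
$$
and the scalar $a^{-2}$ is an isomorphism between these objects of $\tZ$. Where $at\neq0$, the two agree in $\stG$, because $\tilde h(\lambda(t))=(a^2\tau)^{-1}\tau=a^{-2}$. We thus have a morphism
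$$
\Aff^2\smallsetminus\{0\}\lra P=U\times_\stG U.
$$
Any function $f$ on $P$ pulls back to a polynomial in $a,t$. Setting $a=0$ gives $f(\lambda(t))\in k[t]$. Composing $f$ with the inversion of the groupoid gives $f(\lambda(t^{-1}))\in k[t]$ as well. So $f\circ\lambda$ is constant, and the claim follows from Lemma \ref{coefficients}.

The group $K_y$ is normal. Taking commutators of $\lambda(t)$ with elementary matrices, we see that it contains a transvection in each factor. Hence it contains $\SL_n\times\SL_n$, and with it the scalars $\mu_n\subset\GG_m$. If $d\alpha\in\BBr(\stX)$, Proposition \ref{pairing} gives a nonzero representation $V_y(\Phi)$ of weight $d$. Since $\mu_n$ acts trivially on it, $n$ divides $d$.
\qed

\medskip
The construction also makes sense for $n=1$, where it is a gluing of the kind familiar from aligned log structures (compare \cite{AHR}, Example 1.8). Then the stabilizers of $\stX$ are trivial or $\GG_m$, so Corollary \ref{toric} applies. The image of $\lambda$ in the stabilizer at the origin is nontrivial and invisible, so the diagonal is not quasiaffine.

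\medskip
\emph{Proof of Theorem \ref{commutative}:}
Let $S=\Spec k[s,z]$ and $\O'=\O_S[c]/(c^2-sc+z)$, and let $J\ra S$ be the group scheme of units in $\O'$. Its geometric fibers are $\GG_m^2$ and $\GG_m\times\GG_a$, with the scalars as a direct factor. Take $\stZ=B(J/\GG_m)$ and $\tZ=BJ$, the stack of invertible $\O'$-modules. Let $U=\Aff^3$ be the space of matrices
$$
C=\begin{pmatrix}0&a\\-b&s\end{pmatrix},
$$
mapped to $S$ by trace and determinant, so $z=ab$. Let $\GG_m$ act by conjugation with $\diag(t,1)$, and let $U^\circ$ be the set of nondiagonal $C$. The two open substacks $a\neq0$ and $b\neq0$ of $[U^\circ/\GG_m]$ map isomorphically to $S$.

Letting $c$ act by $C$ makes $\O_U^2$ into a $\GG_m$-equivariant $\O'$-module, whose fiber at $C$ we call $\shF_C$. It is invertible over $U^\circ$, where one of the basis vectors is locally a generator. Put
$$
\tY=[U/\GG_m]\times_S\tZ,\qquad \tilde h(C,\shL)=\shL\otimes\shF_C^{\otimes2}\quad(C\in U^\circ),
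$$
with tensor products over $\O'$, and $\stY=[U/\GG_m]\times_S\stZ$. The resulting stack $\stX$ has the asserted stabilizers, and the extensions \eqref{central} split. The norm of $\shL$ has weight two, so $2\alpha=0$ by Lemma \ref{injective}.

Suppose $\alpha\in\BBr(\stX)$. Use the atlas $U\ra\stG$ given by $\shL=\O'$, and choose $f$ on $P=U\times_\stG U$ as in Theorem \ref{criterion}(iii). Consider
$$
Q=\{(C,g)\in U\times\GL_2\mid gCg^{-1}\in U\}.
$$
This is the $6$-dimensional hypersurface
$$
g_{11}g_{21}a+g_{12}g_{22}b+g_{12}g_{21}s=0.
$$
It is singular only where both $C$ and $g$ are diagonal, so it is normal. The locus $a=b=0$ has dimension four. By symmetry, so has the locus where $gCg^{-1}$ is diagonal. On the complement $Q^\circ$ of these two loci we have the morphism
$$
\psi:Q^\circ\lra U^\circ\times_{\tZ}U^\circ\subset P,\qquad (C,g)\longmapsto(C,gCg^{-1},g^{\otimes2}).
$$
By normality, $f\circ\psi$ extends to a function $\varphi$ on $Q$. It satisfies $\varphi(C,t\cdot1)=t^2$ for scalars $t$.

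Let $g$ be diagonal, and $\zeta$ a nondiagonal matrix with eigenvalues $1,-1$. For $\epsilon\neq0$, the matrix $C=\epsilon(\zeta-\zeta_{11}\cdot1)$ lies in $U^\circ$, and $\zeta$ acts on $\shF_C$ as an element of $\O'$ with square one. Hence $\psi(C,g\zeta)=\psi(C,g)$. Specializing to $\epsilon=0$ gives
$$
\varphi(0,g\zeta)=\varphi(0,g).
$$
By density, this also holds for diagonal $\zeta$ with eigenvalues $1,-1$. Now take $i=\sqrt{-1}$ and the Pauli matrices
$$
\zeta_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\zeta_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\quad
\zeta_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
From $\zeta_3\zeta_1=i\zeta_2$ we get the contradiction
$$
1=\varphi(0,1)=\varphi(0,\zeta_3)=\varphi(0,\zeta_3\zeta_1)=\varphi(0,i\zeta_2)=\varphi(0,i)=-1.
$$
So $\alpha\notin\BBr(\stX)$, and in particular $\alpha$ has order two.
\qed

\section{Appendix: Schemes without finiteness conditions}

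By Corollary \ref{existence}, we have $\BBr(X)=H^2(X,\GG_m)$ for all quasicompact and quasiseparated schemes. The purpose of this appendix is to show that neither condition can simply be omitted. As in \cite{EHKV}, we glue two trivial gerbes along an invertible sheaf.

\begin{theorem}
Over any field $k$, there are schemes $X$ with $\BBr(X)\neq H^2(X,\GG_m)$ of each of the following kinds:
\begin{enumerate}
\item an affine scheme with one closed point doubled;
\item an affine scheme with one closed point removed.
\end{enumerate}
\end{theorem}

\proof
Let $T$ be a profinite set, viewed as the spectrum of the ring of locally constant functions $T\ra k$. Let $D_1,D_2\subset T$ be open, $D\subset D_1\cap D_2$ a set of isolated points of $T$, and $h:D\ra\ZZ$ a function. Inside $\Aff^1\times T$, with coordinate $t$, put
$$
V=\GG_m\times T,\qquad X_j=V\cup(\Aff^1\times D_j),\qquad X_{12}=V\cup(\Aff^1\times D).
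$$
Glue $X_1$ and $X_2$ along $X_{12}$ to a scheme $X$. Let $\shL$ be the invertible sheaf on $X_{12}$ that equals $\O_V$ on $V$ and is generated by $t^{h(d)}$ on $\Aff^1\times\{d\}$. Use it to glue the trivial gerbes on $X_1$ and $X_2$.

Suppose the resulting class lies in $\BBr(X)$. We claim that $h=h_2-h_1$ for some locally bounded functions $h_j:D_j\ra\ZZ$. Proposition \ref{pairing} gives surjective pairings $\shM_j\otimes\shN_j\ra\O_{X_j}$, with compatible identifications
$$
\shM_2=\shM_1\otimes\shL^{-1},\qquad\shN_2=\shN_1\otimes\shL
$$
on $X_{12}$. They restrict to the same pairing $\Phi$ on the affine scheme $V$. After passing to a finite sum of copies, there are sections $v,w$ over $V$ with $\Phi(v,w)=1$.

For $d\in D_j$, the local ring of $X_j$ at $(0,d)$ is $\Lambda=k[t]_{(t)}$. Pairing $v$ with the stalk of $\shN_j$ at this point gives a $\Lambda$-submodule $I_{j,d}\subset k(t)$. If $D'\subset D_j$ is compact and open, then $t^rv$ and $t^rw$ extend from $\GG_m\times D'$ to $\Aff^1\times D'$ for some $r$. So $t^r\Lambda\subset I_{j,d}\subset t^{-r}\Lambda$ for all $d\in D'$. Hence $I_{j,d}=t^{h_j(d)}\Lambda$ with $h_j$ locally bounded. For $d\in D$ we have $I_{2,d}=t^{h(d)}I_{1,d}$, which proves the claim.

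It remains to choose data for which $h$ has no such decomposition. Write $I^+$ for the one-point compactification of a discrete set $I$. For (i), take $T=D_1=D_2=\NN^+$, $D=\NN$ and $h(n)=n$. Here $h_1$ and $h_2$ would be bounded, whereas $h$ is not.

For (ii) we use a variant of the deleted Tychonoff plank. Let $I$ be the discrete set of all maps $i:\NN\ra\NN$, and take
$$
T=I^+\times\NN^+,\quad D_1=I\times\NN^+,\quad D_2=I^+\times\NN,\quad D=I\times\NN,\quad h(i,n)=i(n).
$$
Then $X$ is the complement of $(0,\infty,\infty)$ in $\Aff^1\times T$. By compactness, there would be natural numbers $a_i,b_n$ with $|h_1|\leq a_i$ on $\{i\}\times\NN^+$ and $|h_2|\leq b_n$ on $I^+\times\{n\}$. So $i(n)\leq a_i+b_n$ for all $i$ and $n$. This fails for the map $i(n)=b_n+n$.
\qed

\end{document}
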